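\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\AA{\mathcal{A}}\def\BB{\mathcal{B}}\def\GG{\mathcal{G}}\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}\def\TT{\mathcal{T}}\def\UU{\mathcal{U}}
\def\hh{\mathfrak{h}}\def\eps{\varepsilon}
\def\sHom{R\mathcal{H}om}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\td}{td}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ku}{Ku}

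\begin{document}

\title{Exceptional Bundles on Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exceptional sheaves on every smooth complex cubic threefold. All of them arise from the pair $(\OO,\OO(1))$ through mutations and the Serre functor. They are determined by their slopes, and their ranks are the solutions of an equation of Markov type. The proof uses Bridgeland stability on anticanonical K3 surfaces. Its main tool is a theorem that lifts a large wall from a very general such surface to the threefold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Exceptional bundles govern the theory of stable sheaves on $\P^2$ by \cite{DLP85}. On del Pezzo surfaces they can all be reached from line bundles by mutations \cite{GR87,KO95}. This article solves the corresponding classification problem on a smooth cubic threefold $Y\subset\P^4$.

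There is a semiorthogonal decomposition $D^b(Y)=\langle\Ku(Y),\OO,\OO(1)\rangle$, see \cite{Kuz04}. An exceptional pair $(E,F)$ gives rise to four others,
\begin{equation}\label{eq:moves}
(L_EF,E),\qquad (F,R_FE),\qquad (F,E(2)),\qquad (F(-2),E).
\end{equation}
The first two are its mutations, normalized so that $L_EF$ is the fiber of the evaluation map and $R_FE$ is the cone of the coevaluation map. We call the last two its \emph{rotations}. A pair is \emph{standard} if these operations produce it from $(\OO,\OO(1))$.

\begin{thm}[See Theorem \ref{thm:main}]\label{thm:intro1}
Let $Y$ be a smooth complex cubic threefold. Every standard pair consists of vector bundles, and every exceptional sheaf $E$ on $Y$ belongs to a standard pair. In particular, there is a decomposition $D^b(Y)=\langle\mathcal K,E,F\rangle$ with $F$ an exceptional bundle and $\mathcal K\cong\Ku(Y)$.
\end{thm}

The classification can be made numerical.

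\begin{thm}[See Theorem \ref{thm:main}]\label{thm:intro2}
Let $E$ and $F$ be exceptional bundles on $Y$.
\begin{enumerate}
\item If $\mu(E)=\mu(F)$, then $E\cong F$. If $\mu(E)<\mu(F)$, then $\Hom(E,F)\neq0$.
\item We have $\Ext^1(E,E(2j))=0$ for all $j\in\Z$.
\item An integer $r$ is the rank of an exceptional bundle if and only if
\begin{equation}\label{eq:markov}
r^2+rr'+r'^2+3w^2=6wrr'
\end{equation}
has a solution $(r,r',w)$ in positive integers. The first ranks are $1,4,19,37,91,163$.
\end{enumerate}
\end{thm}

The closest earlier results are due to Polishchuk \cite{Pol11}, who extended a method of Zube \cite{Zub90}. He proved that exceptional sheaves are locally free and stable on all Fano threefolds of Picard rank one with $-K$ very ample. He also showed that such a bundle is determined by its class in $K_0$ if $\Ext^1(E,E(-K))=0$. He checked this vanishing in rank two for index at least two, and asked whether the hypothesis can be removed. Theorem \ref{thm:intro2} removes it for cubics.

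For Fano threefolds with $b_2=1$ and $b_3=0$, full exceptional collections are classified in \cite{Pol11,NVdB24}. Both articles point out that this leaves the classification of individual exceptional bundles open. A cubic has no full exceptional collection, so the fullness used there is not available to us.

\subsection{Ingredients}

As in \cite{Zub90,Pol11,NVdB24}, we restrict an exceptional bundle $E$ to a very general anticanonical K3 surface $X$, where it becomes spherical. Stability conditions on $X$ are described by the upper half plane with a discrete set of holes \cite{Bri08,Kaw12,BB17}, and walls are semicircles. If $E|_X$ has no wall of radius bigger than one, then an argument with convex hyperbolic polygons places $E$ in a standard pair.

Most of the work goes into excluding larger walls. Many spherical bundles on $X$ have them, so we have to use that $E$ is spherical on \emph{every} anticanonical surface. First, we show that the Harder--Narasimhan filtration of a rigid family does not jump along any divisor in $|-K_Y|$ (Theorem \ref{thm:nojump}). As a consequence, a destabilizing sequence on $X$ spreads out over a pencil. Second, we estimate the Chern classes of its terms, and deduce that they are trivial along the exceptional lines over the base curve. They therefore descend to exceptional objects on $Y$ of smaller rank (Theorems \ref{thm:descent} and \ref{thm:good}), and induction gives a contradiction.

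\subsection{Further Questions}

Our arguments cover sheaves, and those complexes that occur in the induction. They do not answer the following two questions.

\begin{question}
Is every exceptional object in $D^b(Y)$ a shift of a vector bundle?
\end{question}

\begin{question}
Is every exceptional pair of vector bundles on $Y$ standard?
\end{question}

\subsection{Organization of the Article}

Section \ref{sec:k3} describes stability on $X$. In Section \ref{sec:good} we classify exceptional bundles without large walls. Section \ref{sec:families} deals with rigid objects in families of K3 surfaces, and Section \ref{sec:connection} lifts walls to the threefold. The proof is finished in Section \ref{sec:proof}. The appendix contains a numerical estimate.

\subsection{Notation}

\begin{center}
\begin{tabular}{rl}
$Y$, $H$ & smooth cubic threefold over $\C$ and its hyperplane class\\
$X$ & very general member of $|2H|$, so $\Pic(X)=\Z H$ and $H^2=6$\\
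$\mu(E)$ & the slope $c/r$, where $\rk E=r$ and $c_1(E)=cH$\\
$\HH^i(E)$ & cohomology sheaves of a complex $E$\\
$T$, $T_A$ & spherical twists in $\OO$ and in $A$\\
rigid & $\Ext^1(E,E)=0$
\end{tabular}
\end{center}

\section{Stability Conditions on Sextic K3 Surfaces}\label{sec:k3}

\subsection{Holes}

We write Mukai vectors as $v=(r,c,s)$, with $\langle v,v'\rangle=6cc'-rs'-r's$. The upper half plane $\hh$ is the space of negative lines via $\tau\mapsto(1,\Re\tau,3|\tau|^2)$. Segments, distances $d$, and convexity refer to its hyperbolic metric. If $v^2=-2$ and $r>0$, then $\pm v$ corresponds to the \emph{hole}
\[z=\frac cr+\frac{i}{\sqrt3\,r}.\]
Since $rs=3c^2+1$, a hole is determined by its real part. There is a unique spherical sheaf $E_z$ of class $v$, and it is a slope stable bundle \cite{Muk87}, \cite[Section 2]{BB17}. Let $S$ be the one of class $(2,1,2)$.

The functors $\otimes\OO(1)$ and $T$ act by $\tau\mapsto\tau+1$ and by the half turn $\tau\mapsto-1/(3\tau)$. These generate the Fricke group $\Gamma\cong\Z/2*\Z/6$. The translates of
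\[\TT=\{\tau:|\tau-n|\geq1/\sqrt3\text{ for all }n\in\Z\}\]
tile $\hh$, and their edges form a tree of valence six. The holes in $\TT$ are the midpoints of its edges, which belong to the $\OO(n)$, and its vertices, which belong to the $S(n)$.

Thus, there are two orbits of holes. We call them \emph{even} and \emph{odd} according to the parity of $r+c+s$. An even hole has $r\equiv1\bmod3$, and $r$ or $s$ is odd. An odd hole has $r\equiv2\bmod 3$ and $r\equiv s\equiv2\bmod4$. Classes restricted from $Y$ are even, because $s-r=3c^2-2H\cdot c_2$.

For holes $z=\mu+iy$ and $z'=\mu+t+iy'$ of ranks $r$ and $r'$, define the integers
\[N=\chi(E_z,E_{z'})=2\cosh d(z,z'),\qquad w=rr't,\qquad k(z,z')=6w-N.\]
A direct computation gives
\begin{equation}\label{eq:Nk}
Nrr'=r^2+r'^2+3w^2,\qquad k\,yy'=2t-t^2-y^2-y'^2.
\end{equation}
In particular, $k(z,z')=k(z',z+2)$. We have $k\equiv1\bmod3$ for holes of equal parity, and $k\equiv2\bmod6$ otherwise. Hence $k\geq1$ or $k\leq-2$, and distinct holes have $N\geq4$. For $t>0$ the semicircle through $z$ and $z'$ has radius $\sqrt{N^2-4}/(6w)$. This is bigger than one if $k<0$, and smaller than one otherwise.

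\begin{defn}
Two distinct holes are \emph{close} if $|t|\leq1$ and $2|t|-t^2<y^2+y'^2$. Let $\Sigma(z)$ be the finite set of holes that are close to $z$ and have smaller rank. Put $\UU=\{\Im\tau>1\}$.
\end{defn}

Close holes have $|t|<0.43$. If $y\leq y'$, then also $|t|<0.74y'$. Now $N\geq4$ gives $4yy'<y^2+1.55y'^2$, and so $y<y'/2$.

\begin{lem}\label{lem:sigma}
\begin{enumerate}
\item At most one $z'\in\Sigma(z)$ satisfies $\Sigma(z')=\emptyset$.
\item $\Sigma(z)$ is the set of holes in the interior of segments from $z$ to points of $\UU$.
\item $\Sigma(z)=\emptyset$ if and only if the triangle $(\infty,z,z+2)$ contains no further hole.
\end{enumerate}
\end{lem}

\begin{proof}
The function $f(t)=2t-t^2$ is increasing and subadditive on $[0,1]$. Two holes of $\Sigma(z)$ with heights $y_1,y_2$ and horizontal distance $t>0$ therefore satisfy
\[f(t)<y_1^2+y_2^2+2y^2<y_1^2+y_2^2+y_1y_2.\]
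This means $k<1$, so they are close. That proves (1). Part (2) follows from the formula for the radius, since holes have height at most $1/\sqrt3$.

The triangle is given by $0\leq t\leq2$ and $f(t)\leq y'^2-y^2$. Any further hole in it lies in $\Sigma(z)$ or $\Sigma(z+2)$. Conversely, for $z'\in\Sigma(z)$ the inequality $k\leq-2$ gives $f(|t|)\leq(y'-y)^2\leq y'^2-y^2$. So $z'$ or $z'+2$ is in the triangle.
\end{proof}

\subsection{Walls}

We recall some facts from \cite{Bri08} and \cite[Section 2]{BB17}. Suppose $\tau=\beta+iy$ is neither a hole nor vertically below one. Then there is a stability condition $\sigma_\tau$ whose heart $\Coh^\beta(X)$ is the tilt at slope $\beta$, and whose central charge is
\[Z_\tau(r,c,s)=6\tau c-s-3\tau^2r.\]
For a class with hole $z$ this equals $-3r(\tau-z)(\tau-\bar z)$. Up to $\widetilde{\mathrm{GL}}{}_2^+(\R)$, these are the stability conditions for which all skyscraper sheaves are stable of one phase. Their component, taken modulo this group, is a covering $\tilde\hh$ of the complement of the holes. A loop around $z$ corresponds to the deck transformation $T_{E_z}^2$.

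Stable factors of rigid objects are spherical. For a generic stability condition, every class of square $-2$ is represented by a stable object \cite[Theorem 2.15]{BM14}. Such a stable object is always unique up to shift, since $\chi=2$. The derived dual exchanges stability at $\tau$ and at $-\bar\tau$.

The next lemma is a form of the analysis of rank two walls in \cite[Section 6]{BM14}. Kronecker modules are used in the same way on $\P^3$ in \cite[Theorem 7.1]{Sch20}.

\begin{lem}\label{lem:wall}
Let $\sigma\in\tilde\hh$ lie over $\tau$, and let $E$ be a $\sigma$-semistable spherical object with hole $z$.
\begin{enumerate}
\item $E$ is stable if and only if the open segment from $\tau$ to $z$ contains no hole.
\item Otherwise, $E$ has exactly two stable factors $A$ and $B$, and $z_B,\tau,z_A,z$ lie on a geodesic in this order. With $N=N(z_A,z_B)$, the multiplicities $a$ and $b$ satisfy $a^2+b^2-Nab=1$ and $a>(N-1)b$. Moreover, $d(z_A,z)\geq d(z_A,z_B)$.
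\item If $E$ is stable at points arbitrarily near $\sigma$ with $\phi(A)<\phi(B)$, then there is a triangle $A^a\to E\to B^b$. The opposite inequality gives $B^b\to E\to A^a$.
\end{enumerate}
\end{lem}

\begin{proof}
Distinct stable spherical objects of the same phase have non-negative Mukai pairing. Hence their ranks have opposite signs, and their holes lie on opposite sides of $\tau$ on one geodesic. In particular, there are at most two of them.

If $E$ is not stable, both occur, and $v(E)^2=-2$ is the stated equation. Name them so that $a>b$. Then $a>(N-1)b$, and $\chi(A,E)=2a-Nb=\sqrt{4+(N^2-4)b^2}\geq N$. This gives (2) and one half of (1). Conversely, any hole between $\tau$ and $z$ belongs to a $\sigma$-semistable spherical object of the same phase as $E$. By (2), the stable object on this side of $\tau$ is then different from $E$.

For (3), note that $(a,b)$ is a real root of the Kronecker quiver with $N$ arrows. Its stable representation defines an extension of $B^b$ by $A^a$, which is stable on the given side of $\sigma$ by \cite[Lemma 2.7]{BB17}. By uniqueness it is $E$.
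\end{proof}

Stability is open and semistability is closed. Therefore, a stable spherical object stays stable along any path for which the segment to its hole meets no other hole. The bundle $E_z$ is stable vertically above $z$, since $E_z[1]$ is a simple object of the heart there. If $\Sigma(z)=\emptyset$, then it is stable on all of $\UU$.

A \emph{polygon} is the convex hull of a set of holes, and possibly of $\infty$. It is \emph{empty} if all holes in it are vertices.

\begin{lem}\label{lem:polygon}
Let $z,z'$ be vertices of an empty polygon with vertex $\infty$. Then $E_z$ is stable at all points of the polygon other than holes, and $\Ext^1(E_z,E_{z'})=0$.
\end{lem}

\begin{proof}
No point of the polygon is below a hole, so the first claim follows from the preceding remarks. By Serre duality we may assume $\Re z>\Re z'$. On the segment between the holes, $E_z$ and $E_{z'}[1]$ are distinct stable objects of the same phase.
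\end{proof}

A \emph{word} is a composition of $T^{\pm1}$, $\otimes\OO(\pm1)$, and shifts. We lift $\TT$, without its holes, to $\tilde\hh$ via $\sigma_\tau$.

\begin{lem}\label{lem:words}
A path leaving $\TT$ through the left half of the edge centered at $i/\sqrt3$ enters $T(\TT)$. Through the right half it enters $T^{-1}(\TT)$.
\end{lem}

\begin{proof}
Take the point $\tau$ of this edge with $\beta=-1/3$. The ideal sheaf $I_x$ of a point has minimal positive $\Im Z_\tau$ and no subobject of phase one. Hence it is stable. Since $T(\OO_x)=I_x[1]$, we get $T^{-1}\sigma_\tau=\sigma_{-1/(3\tau)}$ in $\tilde\hh$. Unique path lifting gives both claims.
\end{proof}

Let $A$ be spherical and $\sigma_\tau$-stable with $\tau\in\UU$. It stays stable along the lift of the segment from $\tau$ to its hole. The half edges crossed by this segment therefore spell out a word $\Phi_A$ with
\[A\cong\Phi_A(\OO)\quad\text{or}\quad A\cong\Phi_A(S),\]
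depending on the parity. A loop around a vertex of $\TT$ shows that $T_S^2$ is a word as well.

\section{Exceptional Bundles without Large Walls}\label{sec:good}

Serre duality shows that an exceptional object on $Y$ restricts to a spherical object on every member of $|2H|$. An exceptional bundle is called \emph{good} if the hole $z$ of its restriction to $X$ satisfies $\Sigma(z)=\emptyset$. We use the following argument from \cite{Pol11}.

\begin{lem}\label{lem:lift}
Let $P$ be a bundle on $Y$, and let $Q$ have locally free cohomology sheaves in non-negative degrees. If $\Ext^1_X(P,Q(-2j))=0$ for all $j\geq j_0$, then the same holds on $Y$. If $j_0=1$, then all morphisms $P|_X\to Q|_X$ extend to $Y$.
\end{lem}

\begin{proof}
The groups on $Y$ vanish for $j\gg0$. Use descending induction and the restriction sequence.
\end{proof}

For a good bundle $E$, the hull of $\infty$ and $z+2\Z$ is empty. Thus, $\Ext^1(E,E(2j))=0$ for all $j$, on $X$ and on $Y$. If another exceptional bundle has the same slope, then the isomorphism between the restrictions extends. The extension is an isomorphism because its determinant is constant. So \emph{a good bundle is determined by its slope}.

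\subsection{Constructing Exceptional Pairs}

Fix a good bundle $E$, and translate coordinates so that its hole is $z=iy$. Let $g(\tau)=2-y^2/\tau$ be the half turn around $z$ followed by translation by $2$. Its axis is the semicircle with center $1$ and radius $\sqrt{1-y^2}$, and its translation length $\ell$ satisfies $\cosh(\ell/2)=1/y$. Let $\rho$ be the signed distance from the axis, positive below it. By \eqref{eq:Nk}, a hole $f$ has
\[\sinh\rho(f)=\frac{y}{2\sqrt{1-y^2}}\,k(z,f).\]
In particular, $k(z,z)=-2$ gives $\tanh\rho(z)=-y$.

\begin{prop}\label{prop:extend}
Let $Q$ be an empty polygon whose vertices are the $g$-orbit of $z$ and one or two $g$-orbits of holes with $\rho>0$. Let $f$ be a vertex with $\rho(f)>0$.
\begin{enumerate}
\item $E_f$ extends to a good bundle $F$, and $(E,F)$ is an exceptional pair.
\item $L_EF$ is a good bundle with hole $gf-2$.
\item If the next vertex $f'$ is not $gf$, then $(E,F,F')$ is an exceptional triple.
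\end{enumerate}
\end{prop}

\begin{proof}
If there is only one orbit with $\rho>0$, set $f'=f$. Seen from $gz=z+2$, the rays to $\infty,z,f,f',gf$ come in this order within an angle smaller than $\pi$. The points $gf-2$, $z$, $f$ are collinear. Hence the angles of $(\infty,z,f,f',z+2)$ at $z$ and $z+2$ add up to less than $\pi$. Its translates by $2\Z$ therefore form a convex polygon $P$. This polygon is empty by Lemma \ref{lem:sigma}(3) and the assumption on $Q$.

Next, glue the triangle $(f,gf,z+2)\subset Q$ to the hull of $\infty$, $z+2$, and the $f-2j$ for $j\geq0$, which lies in $P$. We claim that the result $P'$ is convex. Only the angle at $f$ is in question. The semicircle through $f-2$ and $f$ crosses the axis, so $\rho$ is strictly monotone on it. The arc of $\{\rho=\rho(f)\}$ from $f$ to the right endpoint of the axis thus stays outside this semicircle. The arc contains $gf$, and this proves the claim. So $P'$ is an empty polygon, too.

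Put $K=E_{gf-2}$ and $N=N(z,f)$. The triangles $(\infty,gf-2,z)$ and $(\infty,z,f)$ are empty. Hence $K$ is stable in the interior of their union, and semistable between $z$ and $f$. There $E_z[1]$ and $E_f$ are its stable factors up to shift. Since $\Hom(K[1],E_f)=0$, Lemma \ref{lem:wall} gives
\begin{equation}\label{eq:K}
0\to K\to E_z^N\to E_f\to0.
\end{equation}
The obstructions to extending this quotient of $E^N$ to the infinitesimal neighborhoods of $X$ lie in $\Ext^1(K,E_f(-2j))$ for $j\geq1$. These groups vanish by Lemma \ref{lem:polygon} for $P'$. By the effective Lefschetz condition \cite[IV, Theorem 1.5]{Har70}, $E_f$ extends to a reflexive sheaf $F$ on $Y$.

Lemma \ref{lem:polygon} for $P$ and the proof of Lemma \ref{lem:lift} give $\Ext^1(F,F(2j))=0$ for all $j$. Thus, $\mathcal{E}xt^1(F,F)=0$. Since $F$ has projective dimension at most one, it is locally free. In the same way, $\Ext^1(U,U'(2j))=0$ for all $j$ and all $U,U'\in\{E,F,F'\}$. By duality $\Ext^2$ vanishes as well. The slopes of $E,F,F'$ increase and differ by less than two, so stability gives the required vanishing of $\Hom$ and $\Ext^3$. Finally, $F$ is good because $P$ is empty. This proves (1) and (3).

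By (1) for $gf$, the bundle $K$ extends to a good bundle. The sequence \eqref{eq:K} extends to a complex of bundles on $Y$ that is exact outside a finite set. It has length two, so it is exact by the acyclicity lemma. This proves (2).
\end{proof}

\begin{lem}\label{lem:triple}
There is no exceptional triple on $Y$.
\end{lem}

\begin{proof}
The numerical Grothendieck group of $Y$ has rank four, and its Euler form has determinant one. A triple would therefore extend to a semiorthonormal basis. The product of the four reflections for the symmetrized form is then $\otimes\OO(\pm2)$. After restriction to $X$, translation by $2$ becomes a product of half turns around even holes. But there is a homomorphism $\Gamma\to\Z/6$ that kills these half turns and sends translation by $1$ to a generator.
\end{proof}

\begin{prop}\label{prop:neighbor}
There is a hole $f$ with $k(z,f)=1$. Proposition \ref{prop:extend}(1) and (2) hold for every such hole.
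\end{prop}

\begin{proof}
Let $f$ be any hole with minimal positive $k(z,f)$. The strip $\rho(z)\leq\rho\leq\rho(f)$ is strictly convex and has no hole in its interior. So the hull of the orbits of $z$ and $f$ is empty, and Proposition \ref{prop:extend} applies. In particular, $f$ is even and $k(z,f)\equiv1\bmod3$.

Assume $k(z,f)\geq4$, so that $\rho(f)>|\rho(z)|$. Consider the geodesics tangent to $\{\rho=\rho(f)\}$ at the points $g^nf$. Each projects to an interval on the axis of half length $\lambda$, where $\cosh\lambda=1/\tanh\rho(f)<\cosh(\ell/2)$. These intervals are disjoint. The open region on the axis side of all the tangents therefore contains a half plane with $\rho>0$, and hence holes with $\rho>0$. Let $f'$ be one of them with minimal $\rho$.

All points in the orbits of $z$, $f$, $f'$ are vertices of their hull. Every other point of the hull is in the open region and has $\rho(z)<\rho<\rho(f')$. So the hull is empty, in contradiction to Proposition \ref{prop:extend}(3) and Lemma \ref{lem:triple}.
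\end{proof}

\subsection{The Markov Type Equation}

Call a pair of good bundles \emph{basic} if its holes have $k=1$. By the above and by duality, every good bundle is in a basic pair, basic pairs are exceptional, and the operations \eqref{eq:moves} preserve them. For $k=1$, the first equation in \eqref{eq:Nk} is \eqref{eq:markov}. Up to the order of the ranks, a rotation replaces $w$ by $2rr'-w$, and a mutation replaces $r'$ by $(r^2+3w^2)/r'$, or does the same for $r$.

A basic pair $(E,F)$ is \emph{short} if $\mu(F)-\mu(E)\leq1$, that is, $w\leq rr'$. In this case, mutate $(Z_0,Z_1)=(F(-2),E)$ repeatedly to get basic pairs $(Z_j,Z_{j+1})$ for $j\in\Z$. Their holes lie on one semicircle of diameter smaller than two. Thus,
\[\mu(E)=\mu(Z_1)<\mu(Z_2)<\cdots<\mu(Z_{-1}(2))<\mu(Z_0(2))=\mu(F).\]
The consecutive pairs in this list are the \emph{children} of $(E,F)$.

\begin{lem}\label{lem:descendants}
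Every short pair is a descendant of some $(\OO(n),\OO(n+1))$. The basic pairs are exactly the standard pairs, and they realize all positive solutions of \eqref{eq:markov}.
\end{lem}

\begin{proof}
Take a solution with $w\leq rr'$ and $r\leq r'$. Then $r\equiv r'\bmod3$ and $3wrr'\leq r^2+rr'+r'^2$. If $r=r'$, the solution is $(1,1,1)$. Otherwise, one of the following holds: $r'\leq2r$ and $w=1$; or $r'>2r\geq4$ and $w<r'/3$; or $r=1$, $r'\geq4$, and $w\leq7r'/16$. In each case $r^2+3w^2<r'^2$, so a mutation lowers $r+r'$. This gives the last two claims.

For a short pair other than $(\OO(n),\OO(n+1))$, take a pair of minimal rank sum in its sequence of mutations. Its slopes differ by at least one. One of its rotations is then a short pair of smaller rank sum that has the given pair as a child. Induction finishes the proof.
\end{proof}

\begin{prop}\label{prop:hom}
If $P$ and $Q$ are good and $\mu(P)\leq\mu(Q)$, then $\Hom(P,Q)\neq0$.
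\end{prop}

\begin{proof}
For $j\geq1$ the semicircle through the holes of $P(-2j)$ and $Q$ has its top in $\UU$. There $P(-2j)[1]$ and $Q$ are stable of the same phase. So $\Ext^1_X(Q,P(-2j))=0$, and Lemma \ref{lem:lift} gives $\Ext^2_Y(P,Q)=0$. It is enough to show $\chi(P,Q)>0$.

Put $t=\mu(Q)-\mu(P)$ and $\psi=\mu+(e^{-\mu H}\ch)_3/\rk$. Riemann--Roch reads
\[\frac{\chi(P,Q)}{rr'}=\Theta(P,Q)+\frac{t+1}2\Big(\frac1{r^2}+\frac1{r'^2}\Big),\qquad\Theta(P,Q)=\frac{t^3+3t^2}2+\psi(Q)-\psi(P).\]
We will prove $\Theta\geq0$. The function $\Theta$ is continuous in $(\mu,\psi)$ and superadditive along increasing slopes. By Lemma \ref{lem:descendants}, it is enough to treat short pairs, and the pairs of limits $x_+=\lim[Z_j]/\rk Z_j$ and $x_-(2)=\lim[Z_{-j}(2)]/\rk Z_{-j}$ for $j\to\infty$.

For a short pair, $\chi(P,Q)=N$ gives $\Theta=3t^2+\frac{1-t}2(r^{-2}+r'^{-2})>0$.

For the limits, let $N=6w-1=\lambda+\lambda^{-1}$ belong to $(Z_0,Z_1)$, where $\lambda>1$. Then $x_+$ and $x_-$ are multiples of $[Z_1]-\lambda^{-1}[Z_0]$ and $[Z_0]-\lambda^{-1}[Z_1]$. This gives $\chi(x_+,x_-)=-\lambda^{-2}\chi(x_-,x_+)$. The slopes differ by $\delta=(\lambda-\lambda^{-1})/(3w)$, and $2-\delta=(1+2\lambda^{-1})/(3w)$. Restriction to $X$ shows $\chi(x_+,x_-)+\chi(x_-,x_+)=3\delta^2$, and then
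\[\Theta(x_+,x_-(2))=\chi(x_+,x_-(2))=3(2-\delta)^2-\frac{3\delta^2}{\lambda^2-1}>0.\qedhere\]
\end{proof}

\section{Rigid Objects in Families}\label{sec:families}

In this section and the next, $Y$ is \emph{very general}: the coefficients of its equation are algebraically independent. Let $k_0\subset\C$ be the algebraic closure of the field they generate. Let $\Pi=|2H|$ as a scheme over $k_0$, and let $X_x$ be the geometric fiber of the universal surface over $x\in\Pi$.

\subsection{Special Anticanonical Surfaces}

The space of pairs $X\subset Y$ maps smoothly and with irreducible fibers to the space of complete intersections of type $(2,3)$. So if $x$ has codimension $n$ and $X_x$ is at worst nodal, its resolution has Picard number at most $n+1$. For $n=1$ the surface is smooth, or it has one node and class group $\Z H$.

The \emph{discriminant} of a divisor class $D$ is $(H\cdot D)^2-6D^2$. It is congruent to $0$, $1$, $4$, or $9$ modulo $12$. By \cite{SD74}, a nef class $H$ of degree six maps a K3 surface birationally to a complete intersection exactly if the discriminants $1$ and $4$ do not occur. Classes of discriminant $9$ occur exactly if the quadric is singular. Modulo $H$, they are then the plane cubics cut out by its rulings.

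\begin{lem}\label{lem:test}
Let $x$ have codimension one and $\Pic(X_x)=\Z H\oplus\Z D$. Then $x$ has a specialization $x'$ of one of the following types.
\begin{enumerate}
\item[(I)] $X_{x'}$ is nodal, all its Weil divisors are Cartier, and $\Pic(X_{x'})$ has rank at most two. The specialization of $D$ to the minimal resolution is not orthogonal to the exceptional curves.
\item[(II)] $X_{x'}$ is smooth, and $\Pic(X_{x'})_\Q$ is spanned by $H$, the specialization $D_1$ of $D$, and a class $D_2$ with $(D_1-D_2)^2\in\{-6,-8\}$. An element of the Galois group of $x'$ exchanges $D_1$ and $D_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the discriminant of $D$. Since $H$ is very ample, $\Delta\in\{9,13,16\}$ or $\Delta\geq21$. For $\Delta=9$ take $x'=x$. The two rulings of the generic quadric of rank four are Galois conjugate.

For $\Delta=13$ or $16$, we can take $D$ to be a line or a conic. These move in irreducible families on $Y$, and ordered pairs of incident lines form an irreducible threefold \cite{CG72}. For $\Delta=13$ let $D_1,D_2$ be such a pair. For $\Delta=16$ let them be conics residual to such a pair in a common hyperplane section, so that $D_1\cdot D_2=2$. The nodal curve $D_1\cup D_2$ is cut out by quadrics, and a general member of $\Pi$ through it is smooth. In both cases, the triples consisting of $D_1$, $D_2$, and such a surface form an irreducible variety of dimension twelve with an involution. Its generic point gives a point of type (II).

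Let $\Delta\geq21$. Consider the lattice $L=\langle H,D'\rangle\oplus\langle R\rangle$, where $R^2=-2$ and $D=D'-R$. The class $iD'+jR$ has discriminant $i^2(\Delta-12)+12j^2$. A K3 surface with Picard lattice $L$ therefore resolves a complete intersection with one node, or with two nodes if $\Delta=24$. The exceptional curves span an orthogonal summand of $L$, so all Weil divisors are Cartier. No class of discriminant $\Delta$ is orthogonal to $R$. Every class of discriminant $9$ is orthogonal to $R$, so the quadric is smooth along the surface. Hence the surface lies on a smooth cubic.

These surfaces define a locus of codimension two in the space of pairs. We claim that it dominates the space of cubics. Otherwise, on some smooth cubic the general singular member of $|2H|$ would have a resolution of Picard number at least three. Such a resolution is an anticanonical section of the double solid obtained by projection from the node. By \cite[Theorem 1]{RS09}, a very general such section has the same class group as the double solid, namely $\Z^2$. This proves the claim.

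The Noether--Lefschetz divisor of $\langle H,D\rangle$ in the moduli space of sextic K3 surfaces is irreducible \cite{OG86}. So is its preimage in the space of pairs. Its components over the very general cubic $Y$ are therefore conjugate, and each of them contains a point of type (I).
\end{proof}

Let $\Xi\subset\Pi$ consist of the points of codimension at most one and the points $x'$ just constructed.

\subsection{Rigid Complexes on Nodal Surfaces}

We need a version of Mukai's lemma \cite[Corollary 2.8]{Muk87} that allows nodes.

\begin{lem}\label{lem:mukai}
Let $x\in\Xi$, and let $A\to G\to B$ be a triangle in $D^b(X_x)$ with $\Hom(A,B)=0$. If $G$ is perfect and rigid, then so are $A$ and $B$.
\end{lem}

\begin{proof}
Composition with the extension class gives a map
\begin{equation}\label{eq:mukai}
\Ext^1(A,A)\oplus\Ext^1(B,B)\to\Ext^2(B,A).
\end{equation}
An element of the kernel extends to a morphism of triangles. Its middle component is zero, and $\Hom(A,B)=0$ forces the other two to vanish. So \eqref{eq:mukai} is injective. Once $A$ is perfect, the target is zero by Serre duality.

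For bounded complexes $U,V$ we have $H^i(U^\vee\otimes^LV)\cong\Ext^{2-i}(V,U)^*$. The cone of $U^\vee\otimes^LV\to\sHom(U,V)$ computes Tate cohomology at the nodes \cite{Buc21}. This gives natural exact sequences
\[\Ext^i(U,V)\to\widehat{\Ext}{}^i(U,V)\to\Ext^{1-i}(V,U)^*\to\Ext^{i+1}(U,V).\]
Since $G$ is perfect, the extension class identifies $\widehat{\Ext}{}^{-1}(A,B)$, $\widehat{\Ext}{}^0(A,A)$, and $\widehat{\Ext}{}^0(B,B)$ with one algebra $\mathfrak m$. As $\Hom(A,B)=0$, this algebra surjects onto $\Ext^2(B,A)^*$. By \eqref{eq:mukai} it surjects onto $\Ext^1(A,A)^*\oplus\Ext^1(B,B)^*$. The kernels of the two components are the images $\mathfrak a$ and $\mathfrak b$ of $\End(A)$ and $\End(B)$. We conclude $\mathfrak m=\mathfrak a+\mathfrak b$.

In the singularity category of a completed node, $A$ is a sum of $n$ copies of the non-free reflexive module of rank one. The corresponding factor of $\mathfrak m$ is the algebra of $n\times n$ matrices. Assume $n>0$, and project to this factor. Every direct summand of $A$ or $B$ has a Cartier determinant, and therefore contains an even number of these copies. So $\mathfrak a$ and $\mathfrak b$ have no idempotent of rank one.

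If the simple $\mathfrak a$-modules have dimensions $d_i$, their multiplicities $m_i$ in the standard representation are thus at least two. A block triangular form gives
\[\dim\mathfrak a\leq\sum d_i^2+\tfrac12\Big(n^2-\sum m_id_i^2\Big)\leq\tfrac12n^2.\]
The same holds for $\mathfrak b$. Both contain the identity, so they cannot span all matrices. Hence $n=0$ and $A$ is perfect.
\end{proof}

The \emph{pieces} of a complex are the Harder--Narasimhan factors of its cohomology sheaves for Gieseker stability, where sheaves of smaller dimension come first.

We will use the following remark twice. Let $A_1,A_2$ be stable spherical sheaves with the same reduced Hilbert polynomial and $\dim\Ext^1(A_1,A_2)=1$. The two non-split extensions $P_1,P_2$ are spherical, and $\Ext^1(P_i,A_j)=0$. It follows that a rigid iterated extension of $A_1$ and $A_2$ with equal multiplicities has the form $P_1^i\oplus P_2^j$.

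\begin{lem}\label{lem:pieces}
Let $G$ be a rigid perfect complex on $X_x$ for $x\in\Xi$.
\begin{enumerate}
\item Its pieces are perfect and rigid, and their stable factors are perfect and spherical. The torsion free ones are locally free.
\item A piece with determinant in $\Z H$ is a vector bundle. It has the form $A^m$ with $A$ stable, or $P_1^i\oplus P_2^j$, where $c_1(A_1)$ and $c_1(A_2)$ have discriminant $9$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{lem:mukai} applies to truncations and to Harder--Narasimhan filtrations. It also applies to the largest subsheaf of a piece with a given single stable factor. Any resulting sheaf $F\neq0$ has $v(F)^2=-\chi(F,F)<0$, so it is not zero-dimensional. If $F$ is torsion free, the lemma for $(F^{\vee\vee}/F)[-1]\to F\to F^{\vee\vee}$ now shows that $F$ is reflexive. Being perfect, it is locally free.

Suppose $F$ has a single stable factor $A$, of multiplicity $m$. Apply the equivalence $T(-\otimes\OO(n))[-1]$ for $n\gg0$. It replaces $A$ by a simple reflexive sheaf $K$, which has an even number $n_i$ of non-free summands at each node. The pullback of $K$ to the resolution, modulo torsion, is a simple bundle. By \cite{AV85}, its Mukai vector has square $v(F)^2/m^2-\sum n_i^2/2$. This is at least $-2$, so all $n_i$ vanish and $A$ is perfect and spherical. That proves (1).

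In (2), the inequality $v(F)^2<0$ forces positive rank. The vector of a stable factor is a positive multiple of $v(F)$ plus a divisor class orthogonal to $H$. Therefore, its first Chern class has discriminant smaller than $12$, which leaves $0$ and $9$. In the first case the vector is the unique $v_0$ of square $-2$ on the ray of $v(F)$. In the second case it is one of two vectors $v_1,v_2$ with $v_1+v_2=v_0$ and $\langle v_1,v_2\rangle=1$. Since $\langle v_0,v_i\rangle<0$, the two cases cannot occur together. In the second case the multiplicities are equal, because the determinant is in $\Z H$.
\end{proof}

\begin{defn}
A \emph{rigid family} is a perfect complex $\GG$ on the universal surface over an open subset of $\Pi$ containing $\Xi$, such that $\GG_x$ is rigid for all $x\in\Xi$.
\end{defn}

\begin{thm}\label{thm:nojump}
Let $\GG$ be a rigid family and $x\in\Xi$. The cohomology sheaves of $\GG$ are locally free over a neighborhood of $x$. The pieces of $\GG_x$ have determinant in $\Z H$, and they have the same Mukai vectors as the pieces of the generic fiber.
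\end{thm}

\begin{proof}
We begin with a deformation argument. Let $\Lambda\subset\Pic(X_x)$ be a sublattice containing $H$. Assume the filtration of $\GG_x$ by pieces has a refinement with two properties. There are no morphisms from any step to its quotient, and the factors are sums of spherical sheaves with determinant in $\Lambda$. Let $Z$ be the locus in the geometric completed local scheme of $\Pi$ at $x$ over which $\Lambda$ extends.

The spherical sheaves deform over $Z$, since the trace identifies their obstructions with those of their determinants. The extension classes deform, since the relevant groups $\Ext^2$ are dual to vanishing groups $\Hom$. Rigidity shows that the resulting complex is $\GG|_Z$. Thus, \emph{the pieces deform over $Z$}.

Call $x$ \emph{bad} if some piece has determinant outside $\Z H$. If $x$ is not bad, Lemma \ref{lem:pieces}(2) allows $\Lambda=\Z H$, and the theorem holds at $x$. We have to exclude bad points.

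At a point of type (I), Lemma \ref{lem:pieces}(1) allows $\Lambda=\Pic(X_x)$. At a point of type (II), we claim that the lattice fixed by the given Galois element is allowed. Refine each piece by the largest subsheaves whose stable factors lie in one orbit of this element. The factors of this refinement are invariant and rigid. For an orbit $\{A_1,A_2\}$ of length two the multiplicities agree. So $(v_1+v_2)^2<0$, and $\langle v_1,v_2\rangle$ is $0$ or $1$. The value $0$ means $(v_1-v_2)^2=-4$, which is impossible for a rational multiple of $D_1-D_2$. Hence the factor is $P_1^i\oplus P_2^j$, and the claim follows.

In both cases $\rk\Lambda\leq2$. So the pieces at any point $x'$ from Lemma \ref{lem:test} deform to the pieces at a point $x''$ of codimension at most one. If $x'$ is bad, then so is $x''$.

It remains to exclude bad points of codimension one. There are finitely many, because the generic point is not bad. Order the fibers of $\GG$ lexicographically as follows. First compare the sums of the Hilbert polynomials of all cohomology sheaves. Then go through the pieces one at a time. A piece is larger if it has smaller dimension, or failing that a larger reduced Hilbert polynomial, or failing that a larger multiplicity.

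A fiber can only go up in this order under specialization over a discrete valuation ring. If it stays the same, then the pieces form flat families. Indeed, equality of the first entry means that the cohomology sheaves are flat. After that, compare each maximal destabilizing subsheaf with the flat limit of the generic one.

Let $x$ be a maximal bad point of codimension one, and take $x'$ from Lemma \ref{lem:test}. Then $x'$ is bad, since otherwise the theorem would hold near it. So $x''$ is bad. By maximality, the pieces form flat families from $x$ to $x'$. They are perfect by Lemma \ref{lem:pieces}. Hence some class $iH+jD$ with $j\neq0$ extends to a line bundle on the total space. In type (II) its specialization is Galois invariant, because the pieces are canonical. For both types this contradicts Lemma \ref{lem:test}.
\end{proof}

\section{Connecting Walls on the Surface and Objects on the Threefold}\label{sec:connection}

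Choose a pencil in $|2H|$ that is generic over $k_0$, with $X$ as a generic member. Its base curve $C$ has degree $12$ and genus $13$. Let $\pi:\tilde Y\to Y$ be the blow up of $C$, with exceptional divisor $D=C\times\P^1$ and fibration $p:\tilde Y\to\P^1$. The class of a fiber is $\eps=2H-D$, and $\omega_p=\OO(\eps)$.

Every fiber of $p$ lies over a point of codimension at most one in $\Pi$. By a \emph{family} we now mean the restriction of a rigid family to $\tilde Y$. Its cohomology sheaves are locally free by Theorem \ref{thm:nojump}. An exceptional object $E$ on $Y$ is rigid, hence defined over $k_0$, and so $\pi^*E$ is a family. Words act on families if $T$ is read as the relative twist, the cone of $p^*Rp_*\GG\to\GG$.

For a class on $\tilde Y$ we write
\[\ch=r+(cH+m\eps)+(dH^2+eH\eps)+\ch_3,\qquad\kappa=cm-re.\]
Pullbacks from $Y$ have $m=e=0$. The number $\kappa$ is invariant under twists by real multiples of $H$ and $\eps$. We write $\End_p$ and $\Ext^i_p$ for relative Ext sheaves on $\P^1$.

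\begin{lem}\label{lem:isotypic}
Let $\Phi$ be a word, and let $\AA$ be a family with $\AA|_X\cong A^a$.
\begin{enumerate}
\item If $A=\Phi(\OO)$, then $\AA\cong\Phi(\OO_{\tilde Y})\otimes p^*W$ for a bundle $W$ on $\P^1$. The invariants $m$ and $e$ of each $\Phi(\OO_{\tilde Y})(n\eps)$ are integers.
\item If $A=\Phi(S)$, then $\ch(\AA)=ae^{\lambda\eps}\,\Phi\big(4/(1+e^{-H-\eps/2})\big)$ for some $\lambda\in\Q$. Moreover, $|\kappa(\AA)|\geq a^2/2$.
\end{enumerate}
In both cases the fibers of $\AA$ have no negative self-extensions, and $\End_p(\AA)$ is a bundle of rank $a^2$ with degree in $[-5a^2/4,0]$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:nojump}, the family $\AA'=\Phi^{-1}(\AA)$ is a vector bundle whose fibers are as in Lemma \ref{lem:pieces}(2). In case (1) they are trivial. The integrality holds because words preserve the span of line bundles in $K_0(\tilde Y)$.

Consider case (2). On a fiber whose quadric is smooth, the globally generated spinor bundle restricts to a stable bundle of class $(2,1,2)$. Indeed, a destabilizing quotient would give a pencil of curves of degree at most three, and the quadric would be singular. So there $\AA'$ is a sum of spinor bundles. The five remaining fibers lie on quadrics of rank four. There $\AA'$ is $P_1^i\oplus P_2^j$, where $A_1$ and $A_2$ are the line bundles of the two rulings.

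Thus, every fiber has a resolution $\OO_Y(-1)^{4a}\to\OO_Y^{4a}$. We get a resolution $\OO(-1)\boxtimes U'\to\OO\boxtimes U$ of $\AA'$ on $Y\times\P^1$. Its determinant has class $2a(2H+\eps)$, so $\deg U-\deg U'=2a$. Grothendieck--Riemann--Roch now gives the formula for $\ch(\AA)$.

For $a=1$ and $\lambda=-3/4$, the formula for $\ch(\AA')$ corresponds to the integral class with $\deg U=-3$ and $\deg U'=-5$. It has $m=-1$ and $e=-3/4$. Twisting by $\OO(1)$ adds $m$ to $e$, and $T^{\pm1}$ adds an integral combination of line bundles. So after applying $\Phi$ we still have $m\in\Z$ and $e\in\pm\frac14+\Z$. Since $r\equiv2\bmod4$, this shows $\kappa(\AA)/a^2\in\frac12+\Z$.

The trace form on $\End_p(\AA')$ is non-degenerate away from the five special points. Near one of them, with parameter $t$, the bundles $P_1$ and $P_2$ deform. The morphisms between them in each direction form a line bundle, and the generators compose to a unit times $t^n$. Suppose $n\geq2$. Then modulo $t^2$ the images of the generators are flat deformations of $A_1$ and $A_2$. Their sections express the quadric modulo $t^2$ as a $2\times2$ determinant. This is impossible, as the discriminant of the pencil has simple zeros. So $n=1$, and the determinant of the trace form vanishes to order $2ij\leq a^2/2$. The sum of these five orders is $-2\deg\End_p(\AA')$.
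\end{proof}

For the rest of this section we fix the following situation.
\begin{itemize}
\item[$(*)$] $E$ is an exceptional object on $Y$, and $\tau=\beta+iR$ with $R>1$. There is a triangle $A^a\to E|_X\to B^b$ as in Lemma \ref{lem:wall}, where $A,B\in\Coh^\beta(X)$ are $\sigma_\tau$-stable of phase $1/2$.
\end{itemize}
Thus, $\tau$ is the top of the wall. Since $E|_X$ is even, at most one of $A$ and $B$ is odd.

\begin{lem}\label{lem:spread}
The triangle extends to a triangle of families $\AA\to\pi^*E\to\BB$ such that $\Ext^{\leq0}(\AA_t,\BB_t)=0$ for all $t\in\P^1$. We have $\Ext^i_p(\BB,\AA)=0$ for $i\neq1$, and there is an exact sequence of bundles
\begin{equation}\label{eq:ext}
0\to\OO_{\P^1}\to\End_p(\AA)\oplus\End_p(\BB)\to\Ext^1_p(\BB,\AA)\to0.
\end{equation}
\end{lem}

\begin{proof}
We have $T_A^{-n}A=A[n]$, while $T_A^{-n}B$ is an iterated extension of $B$ and of copies of $A,\ldots,A[n-1]$. For even $n$, the functor $\Phi_A^{-1}T_A^{-n}[-n]$ is given by a word $\Psi$. For large $n$, the object $\Psi(A)$ is a sheaf and $\Psi(B)$ lives in positive degrees. So $\Psi$ turns the triangle into a truncation triangle.

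Truncate the rigid family $\Psi(E)$, and apply $\Psi^{-1}$. By Theorem \ref{thm:nojump}, truncation commutes with restriction to fibers. By Lemma \ref{lem:mukai}, we obtain rigid families, and they have the stated vanishing.

Serre duality gives $\Ext^{\geq2}(\BB_t,\AA_t)=0$. The fiber of $R\Hom(E_t,E_t)\to R\Hom(\AA_t,\BB_t)$ has only the identity as cohomology in degrees at most one. It is an extension of $R\Hom(\AA_t,\AA_t)\oplus R\Hom(\BB_t,\BB_t)$ by $R\Hom(\BB_t,\AA_t)$. The long exact sequence gives the remaining claims.
\end{proof}

From now on in this section, $c$, $e$, and $\mu$ are taken with respect to $e^{-\beta H}\ch$. This does not change $m$ or $\kappa$. We have $c_A,c_B>0$, and the holes satisfy $\mu^2+y^2=R^2$. By \eqref{eq:Nk} and Lemma \ref{lem:wall},
\begin{equation}\label{eq:ratio}
\frac ab>N-1>3|r_Ar_B|\big(|\mu_A|+|\mu_B|\big)^2\geq12c_Ac_B.
\end{equation}
The next estimate is proved in the appendix.

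\begin{prop}\label{prop:estimate}
Put $\theta=1/|\mu_A|+1/|\mu_B|$. Then $|e(\BB)|/c(\BB)<1.17+R^2\theta/4$. If $B$ is even, then also $|\kappa(\BB)|<2c(\BB)^2$.
\end{prop}

\begin{thm}\label{thm:descent}
In situation $(*)$, the object $A$ extends to an exceptional object $\tilde A$ on $Y$. Moreover, $\AA\cong\pi^*\tilde A\otimes p^*W$, where $W$ has no summand of positive degree.
\end{thm}

\begin{proof}
\emph{Step 1: $A$ is even.} We have $m=\kappa/c+e/\mu$, and both $m$ and $e$ add up to zero for $\AA$ and $\BB$. Therefore,
\[\frac{\kappa(\AA)}{c(\AA)}=-c(\BB)\left(\frac{\kappa(\BB)}{c(\BB)^2}+\frac{e(\BB)}{c(\BB)}\Big(\frac1{\mu_B}-\frac1{\mu_A}\Big)\right).\]
Assume $A$ is odd. Then $B$ is even and $|r_A|\geq2$, so $R\theta\leq\sqrt{12/11}+\sqrt{3/2}<2.27$. By Proposition \ref{prop:estimate}, the bracket has absolute value less than $2+1.17\cdot2.27+2.27^2/4<6$. By Lemma \ref{lem:isotypic}, the left side has absolute value at least $a/(2c_A)$. This gives $a/b<12c_Ac_B$, in contradiction to \eqref{eq:ratio}.

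We can now write $\AA=\bigoplus_{i=1}^a\AA_i$ with $\AA_i=\Phi_A(\OO_{\tilde Y})(n_i\eps)$.

\emph{Step 2: restriction to $C$.} Let $M$ be a stable bundle of slope $12\nu$ on $C$, viewed as a sheaf on $X$. Then $Z_\tau(M)$ is a positive multiple of $\tau-(\nu-1)$. In the coordinates $\beta$ and $\alpha=\sqrt{y^2-1/3}$, the walls for $M$ are semicircles centered at $\nu-1$.

We recall from \cite{FL21} why they have radius at most one. Let $F\to M$ define the largest wall, and let $K$ be its kernel as a map of sheaves. The image has rank at most $\rk F+\rk_C F_{\mathrm{tors}}$ on $C$. So $\mu(F/F_{\mathrm{tors}})-\mu(K)\leq2$, and the wall lies between these two slopes. In particular, $M$ is $\sigma_\tau$-semistable once $|\beta-\nu+1|\geq3/5$.

Let $G$ be $A$ or $B$. A quotient $M$ of $\HH^0(G)|_C$ gives a non-zero map $G\to M$. A subbundle $M$ of $\HH^{-1}(G)|_C$ gives a non-zero map $M(2)\to G$. Comparing phases shows that the Harder--Narasimhan slopes of $\HH^0(G)|_C$ exceed $12(\beta+2/5)$, and those of $\HH^{-1}(G)|_C$ are below $12(\beta-2/5)$.

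Let $\gamma$ be rational with $|\gamma-\beta|<2/5$. We claim that there is a bundle $L$ of slope $12-12\gamma$ on $C$ such that $R\Gamma(C,G\otimes L)$ is concentrated in degree zero for both choices of $G$. By \cite{Fal93}, every semistable bundle has no cohomology after tensoring with a suitable bundle. Taking sums and elementary modifications of the latter, we get the required vanishing of $H^1$ or $H^0$ at the given slope for each Harder--Narasimhan factor. These conditions are open, and the stack of bundles with fixed rank and degree is irreducible. The claim follows.

\emph{Step 3: an inequality.} Put $V_L(\GG)=Rp_*(\GG|_D\otimes L)$. The complex $V_L(\pi^*E)$ is a trivial bundle on $\P^1$. The sheaf $\HH^{-1}V_L(\BB)$ is torsion free and generically zero, so it vanishes. Hence $\HH^0V_L(\AA_i)$ is a subsheaf of a trivial bundle. The only other cohomology sheaf of $V_L(\AA_i)$ is torsion and sits in degree one. By Riemann--Roch,
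\[12\rk(L)\big(e(\AA_i)-(\gamma-\beta)m(\AA_i)\big)=\deg V_L(\AA_i)\leq0,\]
with equality only if $V_L(\AA_i)$ is a trivial bundle. Varying $\gamma$ gives $e(\AA_i)\leq-\frac25|m(\AA_i)|$. The numbers $m$ and $e+\beta m$ are integers. So each $\AA_i$ has either $m=e=0$ or $e\leq-2/5$.

\emph{Step 4: descent.} Suppose the second alternative holds for all $i$. Then $e(\BB)\geq2a/5$. Since $|\mu_A|,|\mu_B|\geq\sqrt{2/3}\,R$, the inequality \eqref{eq:ratio} gives $e(\BB)/c(\BB)>4.8c_A>3.9R$. But Proposition \ref{prop:estimate} bounds this number by $1.17+0.62R$.

So some $\AA_i$ has $m=e=0$, and $V_L(\AA_i)$ is trivial for all $L$ as above. Let $G'\in D^b(C)$ be the derived pushforward of $\AA_i(-\eps)|_D$. Then $R\Gamma(C,G'\otimes L)=0$. A complex on a curve is the sum of its shifted cohomology sheaves. Each of them has $\chi(-\otimes L)=0$ for two different slopes of $L$, so $G'=0$.

By the blow up formula \cite{Orl92}, this means $\AA_i=\pi^*\tilde A$. The object $\tilde A$ is exceptional because $\OO_{\tilde Y}$ is. Finally, $e(\pi^*\tilde A(n\eps))=nc_A$, so Step 3 gives the claim on $W$.
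\end{proof}

\section{Proof of the Classification}\label{sec:proof}

The factors at a wall can be complexes. The induction therefore requires a statement that goes beyond sheaves.

\begin{thm}\label{thm:good}
Let $Y$ be very general, and let $E\in D^b(Y)$ be exceptional. If $E|_X$ is $\sigma_\tau$-stable for some $\tau\in\UU$, then $E$ is a shift of a good bundle.
\end{thm}

\begin{proof}
We use induction on $|\rk E|$. The cohomology sheaves of $E$ are locally free by Theorem \ref{thm:nojump}. Let $z$ be the hole of $E|_X$. If $\Sigma(z)=\emptyset$, then $E|_X$ is a shift of $E_z$, and we are done. Assume $\Sigma(z)\neq\emptyset$.

The geodesic rays from $z$ that meet $\UU$ form an open interval, ordered from left to right. Call a ray \emph{blocked} if it contains a hole of $\Sigma(z)$. The object $E|_X$ is stable at all points of $\UU$ on some maximal interval $I$ of unblocked rays. After dualizing, we may assume that the left end of $I$ is a blocked ray. Let $\tau$ be the top of its semicircle. There $E|_X$ is strictly semistable, with factors $A$ and $B$ as in Lemma \ref{lem:wall}. Both $z_A$ and $z_B$ are nearer to $\tau$ than $z$, so both have smaller rank.

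Up to shift, the phase on $\UU$ of a stable object with hole $z$ is
\[\phi_z(\tau')=\tfrac1\pi\big(\arg(\tau'-z)+\arg(\tau'-\bar z)\big)-1\in(-1,1).\]
The difference $\phi_z-\phi_{z_A}$ changes sign exactly along the semicircle. Outside of it, the sign is that of $\Re z-\Re z_A$, as one sees for $\tau'\to i\infty$. The rays in $I$ lie outside if $z_A$ is left of $z$, and inside otherwise. In both cases $\phi(A)<\phi(E)$ on the side of $I$. So after a shift we are in situation $(*)$. By Theorem \ref{thm:descent} and induction, $\tilde A$ is a shift of a good bundle, and $\Sigma(z_A)=\emptyset$.

If the right end of $I$ were blocked as well, the dual argument would give a second hole $z'\in\Sigma(z)$ with $\Sigma(z')=\emptyset$. Lemma \ref{lem:sigma}(1) excludes this. So $I$ contains the rays to the right of $z$ whose radius is slightly bigger than one.

Since $z_A$ is close to $z$, we have $k(z,z_A+2)<0$. We can therefore choose such a ray so that the holes $z_A+2j$ for $j\geq1$ lie outside its semicircle and to the right of its top $\tau'$. For the moment, shift the triangle so that $\tilde A$ is a bundle. At $\tau'$ the stable object $E|_X[1]$ has phase $1/2$, and the stable objects $A(2j)$ have bigger phase. Hence $\Ext^1_X(A,E(-2j))=0$ for $j\geq1$.

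By Lemma \ref{lem:lift}, the map $H^0(W)=\Hom_Y(\tilde A,E)\to\Hom_X(A,E)$ is surjective. Its target is a fiber of $W$, so $W$ has no summand of negative degree. Thus, $W$ is trivial.

It follows that $\BB$ is a pullback from $Y$. Then $\kappa(\BB)=0$, so $B$ is even by Lemma \ref{lem:isotypic}. The summands of $\BB$ are pullbacks, and they differ by twists with $\eps$. Since all have $m=0$, we get $\BB=\pi^*\tilde B^b$ with $\tilde B$ exceptional. By induction, $\tilde B$ is a shift of a good bundle.

In the normalization $(*)$ we can now write $\{\tilde A,\tilde B\}=\{P[1],Q\}$ with good bundles $P$ and $Q$. Their holes lie on opposite halves of the wall, so $\mu(Q)-\mu(P)>1$ and $k(z_P,z_Q)<0$. If $\mu(Q)<\mu(P)+2$, then $z_Q$ and $z_P+2$ would be close, which is impossible for good bundles. So Proposition \ref{prop:hom} gives
\[0\neq\Hom_Y(P(2),Q)\subset\Hom_{\tilde Y}(\pi^*P,\pi^*Q(-\eps)).\]
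In other words, $p_*\pi^*(P^\vee\otimes Q)$ has a summand of positive degree.

On the other hand, \eqref{eq:ext} shows that $\Ext^1_p(\pi^*\tilde B,\pi^*\tilde A)$ is a trivial bundle. If $\tilde A=Q$, this bundle is $p_*\pi^*(P^\vee\otimes Q)$. If $\tilde A=P[1]$, relative duality gives $p_*\pi^*(P^\vee\otimes Q)\cong\OO(-1)^N$. Both cases are contradictions.
\end{proof}

\begin{thm}\label{thm:main}
Every exceptional sheaf on a smooth cubic threefold is a good bundle. Consequently, Theorems \ref{thm:intro1} and \ref{thm:intro2} hold.
\end{thm}

\begin{proof}
An exceptional sheaf is locally free by \cite{Pol11}. It is unobstructed, so it deforms to an exceptional bundle on a very general cubic. The restriction to $X$ is $E_z$, which is stable vertically above $z$. Theorem \ref{thm:good} gives $\Sigma(z)=\emptyset$. This condition only depends on the Chern classes, so the original bundle is good.

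Theorem \ref{thm:intro1} and Theorem \ref{thm:intro2}(3) now follow from Proposition \ref{prop:neighbor} and Lemma \ref{lem:descendants}. Here we use that the operations \eqref{eq:moves} preserve the orthogonal complement of a pair up to equivalence. The other claims are Proposition \ref{prop:hom} and the remarks after Lemma \ref{lem:lift}.
\end{proof}

\section*{Appendix: Estimating Chern Classes along a Wall}

We prove Proposition \ref{prop:estimate}. Each letter of the word $\Phi_A$ or $\Phi_B$ makes a contribution to the Chern character, and these contributions decay exponentially along the wall.

\emph{Mukai vectors on $\tilde Y$.} We have $H^3=3$, $H^2\eps=6$, and $\eps^2=0$. So $h=H-\eps/6$ satisfies $h^3=0$, and the even cohomology is free over $\R[\eps]/\eps^2$ with basis $1,h,h^2/6$. We use this basis as coordinates $(r,c,s)$. The relative Todd class is $e^{-\eps/2}(1+h^2/3+5h\eps/18)$. Define
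\[V=\ch\cdot\Big(1+\frac{h^2}6+\frac{5h\eps}{36}\Big)=v+\eps v'.\]
Expanding the product and applying Grothendieck--Riemann--Roch gives
\begin{gather}
r(v')=m+\frac c6,\qquad c(v')=e+\frac{2s+3r}{36},\label{eq:me}\\
\ch Rp_*\sHom(\GG_1,\GG_2)=-e^{-\eps/2}\langle v_1-\eps v_1',v_2+\eps v_2'\rangle.\label{eq:grr}
\end{gather}
We work modulo factors $e^{\lambda\eps}$. Then $\OO$ has $v=\delta=(1,0,1)$ and $v'=\delta'=(0,\frac5{36},0)$. The class $4/(1+e^{-H-\eps/2})$ has $v=(2,1,2)$ and $v'=(0,-\frac1{18},-\frac16)$. In both cases $v'$ is orthogonal to $v$ and has length less than $0.35$.

\emph{The action of one letter.} Tensoring with $\OO(1)$ acts by its usual isometry. By \eqref{eq:grr}, the twist $T$ acts by $(1+\eps M)s_\delta$, where $s_\delta$ is the reflection in $\delta$ and
\[M(v)=\tfrac12\langle\delta,v\rangle\delta-\langle\delta,v\rangle\delta'-\langle\delta',v\rangle\delta+\tfrac12v.\]
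The last term is a scalar that we are free to add. Every point of $\hh$ defines a Euclidean norm on $\R^3$, by reversing the sign of the form on its line. We claim that $M$ has norm less than one at each point of the left half edge in Lemma \ref{lem:words}.

Put $\gamma=\sqrt2|\delta'|=5/(6\sqrt3)$. On the normal vector of the edge, $M$ acts by $1/2$. It exchanges the two null lines in the plane of the edge. At distance $t$ to the left of the hole, the two matrix entries have absolute values $(\frac12+\gamma)e^{-2t}$ and $(\frac12-\gamma)e^{2t}$. Both are less than one, since $\cosh t\leq2$ on the half edge. Conjugating by $s_\delta$ gives the same bound for $T^{-1}$ on the right half edge.

\emph{The crossing times.} Parametrize the wall by $u(t)=\cosh(t)e_0+\sinh(t)e_1$, starting at its top $\tau$, and let $e_2$ be its unit normal vector. Consider one of the two factors. Orient the wall so that its hole is $u(\ell)$ with $\ell>0$. Then $v=\pm\sqrt2u(\ell)$ and $\cosh\ell=\sqrt3R|r|$. Let $t_1<\cdots<t_n<\ell$ be the times at which an edge is crossed. For $|r|\leq2$ there are none, since the hole is in $\TT$. Otherwise $|r|\geq4$ and $e^{-\ell}<0.0726$.

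The edges form complete geodesics, orthogonal to the vectors in the orbit of $(1,0,-1)$. Such a vector $(r,c,s)$ has $rs=3c^2-1$ and gives a semicircle of radius $1/(\sqrt3|r|)$. So the edges of $\TT$ have height at most $1/\sqrt3$, and all other edges have height at most half of that. Since $R>1$, we get $e^{-t_1}<0.318$ and $e^{-t_j}<0.1475$ for $j\geq2$.

The identity $(r+s)^2=(r-s)^2+12c^2-4$, read modulo $9$, shows $|r-s|\in\{1,2\}$ or $|r-s|\geq7$. The value $2$ forces $c=0$. Therefore, two of these geodesics either meet or have distance $d$ with $\cosh d\geq7/2$. Among any four of them two are disjoint, since they lie in a tree and three pass through each vertex. Hence $e^{-(t_{j+3}-t_j)}<0.146$. Geometric series give
\[\sum e^{-t_j}<0.718,\quad\sum e^{-2t_j}<0.148,\quad\sum e^{-(\ell-t_j)}<3.52,\quad\sum e^{-2(\ell-t_j)}<3.07.\]

\emph{The estimate for one factor.} By Lemmas \ref{lem:words} and \ref{lem:isotypic}, the class $V$ of the family is a scalar multiple of $v+\eps v'$ with $v'=\sum M_jv+v''$. Here $M_j$ has norm less than one at $u(t_j)$, and $v''$ is orthogonal to $v$ of length less than $0.35$. Both $u(\ell)$ and its derivative $\dot u(\ell)$ have norm $\sqrt{\cosh2(\ell-t_j)}$ at $u(t_j)$. Therefore,
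\begin{align*}
|\langle v',\dot u(\ell)\rangle|&\leq\sqrt2\sum\cosh2(\ell-t_j)+0.35<0.12e^{2\ell},\\
|\langle v',e_2\rangle|&\leq2\sum\cosh(\ell-t_j)+0.35<e^\ell.
\end{align*}
For $|r|\leq2$ these bounds hold because $e^{-2\ell}<0.102$. They are unaffected by adding a multiple of $v$ to $v'$. So we can write the class, divided by its multiplicity, as
\[e^{\lambda\eps}\big(v+\eps(\zeta e_0+\xi e_2)\big),\qquad|\zeta|<\frac{0.12e^{2\ell}}{\sinh\ell},\qquad|\xi|<e^\ell.\]
Now twist by $e^{-\beta H}$. Then $e_0$ and $e_2$ have $c=0$ and rank $\pm1/(\sqrt6R)$. The vector $v$ has $s=3R^2r$ and $c=\sinh(\ell)/\sqrt3$. Equation \eqref{eq:me} becomes
\begin{equation}\label{eq:final}
\frac ec=\lambda-\frac{2R^2+1}{12\mu},\qquad\frac\kappa{c^2}=\frac{\zeta\pm\xi}{\sqrt2R\sinh\ell}-\frac16+\frac{2R^2+1}{12\mu^2}.
\end{equation}
For $|r|\geq4$ we have $\sinh\ell>0.497e^\ell$ and $\mu^2\geq R^2-1/48$. This gives $|\kappa|/c^2<1.77+0.09<2$. For $|r|=1$ the family is a shifted sum of line bundles $\OO(jH+n_i\eps)$, and $\kappa=0$. This proves the second claim of the proposition.

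\emph{Comparing the two factors.} By \eqref{eq:ext} and Lemma \ref{lem:isotypic}, the bundle $\Ext^1_p(\BB,\AA)$ has rank $a^2+b^2-1$ and slope in $[-5/4,0]$. Here we use that at most one factor is odd. By \eqref{eq:grr}, this slope equals
\[\lambda_A-\lambda_B-\frac12+\frac{\langle v_B,v_A'\rangle-\langle v_B',v_A\rangle}N.\]
Since $N>e^{\ell_A+\ell_B}$, we have
\[\frac{|\langle v_B,v_A'\rangle|}N=\frac{\sqrt2\,|\zeta_A|\cosh\ell_B}N<0.12\sqrt2\;\frac{1+e^{-2\ell_B}}{1-e^{-2\ell_A}}<0.21,\]
and the same holds with $A$ and $B$ exchanged. Hence $|\lambda_A-\lambda_B|<0.75+0.42=1.17$. By \eqref{eq:final}, the values of $e/c$ for $\AA$ and $\BB$ differ by less than $1.17+R^2\theta/4$. They have opposite signs, because $e(\AA)+e(\BB)=0$. This proves the first claim. \qed

\end{document}
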